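\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\GG}{\mathbb G}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Grass}{Grass}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\St}{St}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Dist}{Dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Grassmannians and varieties of complexes]{On Frobenius summands for Grassmannians and varieties of complexes}
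\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study iterated Frobenius direct images on Grassmannians in large characteristic. We exhibit a sequence of irreducible homogeneous bundles on $\Grass(9,18)$ whose direct images have indecomposable summands of unbounded rank. We deduce that the Buchsbaum--Eisenbud varieties of exact complexes do not have finite $F$-representation type when both ranks are at least nine. The bound on the characteristic does not depend on the size of the complexes.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic $p>0$ and write $q=p^e$. Our varieties are defined over $\mathbb F_p$, and $F$ is their $K$-linear Frobenius endomorphism.

A domain $R$ has \emph{finite $F$-representation type} (FFRT) if there are finitely many finitely generated $R$-modules such that each $F^e_*R$ is a direct sum of copies of them. Smith and Van den Bergh \cite{SVdB} introduced this property in their study of differential operators. It holds for normal toric rings and for quadrics. For Grassmannians the best result is the following; see also \cite{RSV1,Lyle}.

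\begin{theorem}[Raedschelders--\v Spenko--Van den Bergh \cite{RSV2}]
If $p\ge\max\{m-2,3\}$, the homogeneous coordinate ring of $\Grass(2,m)$ has FFRT.
\end{theorem}

Let $\GG$ be a Grassmannian with tautological subbundle $\cR$ and quotient bundle $\cQ$. Put $\cO(1)=\det\cQ$, and let $L^\alpha$ be the Schur functor with highest weight $\alpha$. Buchweitz, Leuschke and Van den Bergh \cite{BLV} showed that one tilting bundle controls the derived category of $\GG$ in every characteristic, although Bott's theorem fails for the bundles $L^\alpha\cQ\otimes L^\beta\cR$. One might hope that the Frobenius direct images of these bundles also decompose into finitely many bundles, up to twist. Their cohomology could then be computed by a finite recursion on the $p$-adic digits of $\alpha$ and $\beta$, as in Donkin's treatment of $\mathrm{SL}_3$ \cite{Don}. Our first theorem shows that no such finite list exists.

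\begin{theorem}\label{A}
There is a constant $p_0$ with the following property. Let $p\ge p_0$, $\GG=\Grass(9,18)$ and $\delta=(8,7,\dots,0)$. Then the vector bundles
\[
F^e_*\bigl(L^{(q-1)\delta}\cQ\otimes L^{(q-1)\delta}(\cR^\vee)\otimes\cO(-10)\bigr),\qquad e\ge1,
\]
have indecomposable direct summands of arbitrarily large rank.
\end{theorem}

For $m\ge r$ and $n\ge s$, let $R(m,r,s,n)$ be the coordinate ring of the variety of complexes
\[
K^m\xrightarrow{\ f\ }K^{r+s}\xrightarrow{\ g\ }K^n,\qquad gf=0,\quad \rk f\le r,\quad \rk g\le s.
\]
It is a normal Cohen--Macaulay domain \cite{Kem,DCS}, and it is strongly $F$-regular \cite{PTW}.

\begin{theorem}\label{B}
If $p\ge p_0$ and $r,s\ge9$, then $R(m,r,s,n)$ does not have FFRT.
\end{theorem}

\begin{example}
The smallest ring covered by Theorem \ref{B} is $K[X,Y]/(XY)$, with $X$ and $Y$ generic matrices of sizes $9\times18$ and $18\times9$. It is a complete intersection of $81$ quadrics.
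\end{example}

Strongly $F$-regular rings without FFRT were known before: the hypersurface of Singh and Swanson \cite{SS} is one, by \cite{TT}. Other failures appear in \cite{HO,Mal,HS}. The varieties in Theorem \ref{B} have only finitely many orbits under their symmetry group, and our proof uses no continuous parameter. The large summands are built up one $p$-adic digit at a time.

We fall short of deciding FFRT for generic determinantal rings, and for the Pl\"ucker rings of $\Grass(l,m)$ with $3\le l\le m-3$. We also do not treat small primes or compute $p_0$.

The proof records a homogeneous bundle by its weight spaces at the permutations of $\rho$. These form a configuration of subspaces. One application of Frobenius can act on this configuration through a wall-crossing functor (\S\S\ref{conf}--\ref{frob}). Two operations of this kind, applied alternately, produce arbitrarily large indecomposable systems of four subspaces (\S\ref{four}).

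Several ingredients are classical. Splitting Frobenius direct images by means of Frobenius kernels goes back to Andersen and Haboush, and is the method of \cite{HKR,RSV1}. Wall-crossing functors were related to Frobenius direct images in \cite{BMR}. We compute with them using Soergel's functor \cite{Soe}. The sorting operators of \S\ref{conf} generate the biHecke monoid of \cite{HST}, and the systems in \S\ref{four} are among those classified by Gelfand and Ponomarev \cite{GP}.

\section{Some preliminaries on representation theory}\label{prelim}
Our reference for algebraic groups is \cite{Jan}. Let $G=\GL(18)$, let $T$ be the diagonal torus, and let $B=TU$ be the lower triangular matrices. Let $P\supset B$ be the parabolic subgroup with Levi factor $L=\GL(9)\times\GL(9)$, so that $\GG=G/P$. We write $\cL(N)$ for the bundle attached to a $P$-module $N$. The standard representations of the first and second factors of $L$ give $\cQ$ and $\cR$. Modules for algebraic groups are finite-dimensional.

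Let $W$ be the Weyl group, with simple reflections $s_i$ and longest element $w_0$. Let $f_i\in\mathfrak n=\operatorname{Lie}U$ be the root vector for $-\alpha_i$. Put $\rho=(17,16,\dots,0)$. The \emph{degree} of a weight $\mu$ is the sum of its entries, and $|\mu|$ is its Euclidean norm. The Weyl module with highest weight $\mu$ is $V(\mu)$.

Fix a constant $C$, large enough for the finitely many requirements made below. Consider a $B$-module all of whose weights have the same degree as $\rho$. We call it \emph{bounded} if these weights have norm at most $C$, and \emph{small} if they have norm at most $|\rho|$.

From now on $p$ is large. We impose finitely many lower bounds on it, none of which involves $e$. By the linkage principle we may assume that every $G$-module with weights of norm at most $2C$ is a direct sum of simple Weyl modules. We also assume $p>C^2$. Two consequences will be used repeatedly.
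\begin{enumerate}
\item Let $s_iw>w$ and $k=\langle w\rho,\alpha_i^\vee\rangle$. Then $f_i^k\colon N_{w\rho}\to N_{s_iw\rho}$ is bijective for every bounded $G$-module $N$. If $i\ne9$, the same holds for bounded $P$-modules. This is $\mathfrak{sl}_2$-theory for highest weights less than $p$.
\item A small $G$-module is the direct sum of copies of $V(\rho)$ and a module with no weights in $W\rho$.
\end{enumerate}

Let $\Pi_w$ be the largest quotient of $\Dist(U)\otimes K_{w\rho}$ whose weights have norm at most $C$. It is a bounded $B$-module, and for bounded $N$ we have
\begin{equation}\label{rep}
\Hom_B(\Pi_w,N)=N_{w\rho}.
\end{equation}

\section{Reminder on wall-crossing functors}\label{wall}
We begin this section over $\mathbb C$. Let $\Delta_w$ be the Verma module with highest weight $w\rho-\rho$. Suppose $Z$ is an object of category $\cO$ with a Verma filtration and $N$ is a $B$-module. Write $\langle Z,N\rangle$ for the space of $\mathfrak n$-linear maps $Z\to N$ that add $\rho$ to weights. Since $Z$ is graded free over $U(\mathfrak n)$, this construction is exact in both variables. For a $G$-module $V$ we have
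\begin{equation}\label{pair}
\langle\Delta_w,N\rangle=N_{w\rho},\qquad
\langle V\otimes Z,N\rangle=\langle Z,V^*\otimes N\rangle.
\end{equation}

We use the following facts; see \cite[Chapters 4 and 7]{Hum} for (a) and (b), and \cite{Soe} for (c).
\begin{enumerate}
\item[(a)] If $v\ge w$, there is an embedding $\Delta_v\to\Delta_w$, unique up to a scalar. For $v=s_iw$ it induces the map $f_i^k$ of \S\ref{prelim}. We write $\tau_w\colon N_{w\rho}\to N_{w_0\rho}$ for the map induced by $\Delta_{w_0}\to\Delta_w$. Up to a scalar it is a composite of maps $f_i^k$.
\item[(b)] For a simple reflection $s$, the wall-crossing functor $\theta_s$ on the principal block is exact and commutes with duality. It is a direct summand of $V\otimes-$ for a $G$-module $V$ of degree zero. If $w<ws$, then $\theta_s\Delta_w\cong\theta_s\Delta_{ws}$ and there is an exact sequence
\[
0\to\Delta_w\to\theta_s\Delta_w\to\Delta_{ws}\to0.
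\]
The adjunction maps $\eta\colon\mathrm{id}\to\theta_s$ and $\varepsilon\colon\theta_s\to\mathrm{id}$ have $\ker\eta$ and $\operatorname{coker}\varepsilon$ killed by $\theta_s$. The simple module $\Delta_{w_0}$ is not killed by $\theta_s$.
\item[(c)] Let $P_0$ be the projective cover of $\Delta_{w_0}$, which is self-dual, and put $\mathbb V=\Hom(P_0,-)$. The center of the enveloping algebra maps onto $\operatorname{End}P_0$. This ring is the coinvariant algebra $H$ of $W$, generated by variables $y_1,\dots,y_{18}$. One has $\mathbb V\theta_s\cong H\otimes_{H^s}\mathbb V$.
\end{enumerate}

Let $s,t$ be adjacent simple reflections, permuting the indices $i,i+1,i+2$. Let $a$ be the one among $y_i,y_{i+2}$ that is fixed by $t$, and let $b$ be the other, which is fixed by $s$. We lift the $y_j$ to the center. They then act on every $\langle Z,N\rangle$ through $Z$.

\begin{lemma}\label{soergel}
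Let $w\in W$.
\begin{enumerate}
\item The space $\langle\theta_{s_j}\Delta_w,V(\rho)\rangle$ is free of rank one over $\mathbb C[y_j]/(y_j^2)$.
\item The space $\langle\theta_t\theta_s\Delta_w,V(\rho)\rangle$ is free of rank one over
\[
D=\mathbb C[a,b]/(a^2,\ ab+b^2).
\]
\item The element $a$ kills $\langle\theta_t\Delta_w,V(\rho)\rangle$, and $b$ kills $\langle\theta_s\Delta_w,V(\rho)\rangle$.
\item The functor $\langle-,V(\rho)\rangle$ takes $\eta\colon\theta_s\Delta_w\to\theta_t\theta_s\Delta_w$ to a surjection and $\varepsilon\colon\theta_t\theta_s\Delta_w\to\theta_s\Delta_w$ to an injection.
\end{enumerate}
\end{lemma}

\begin{proof}
By Frobenius reciprocity, $\langle Z,V(\rho)\rangle$ is the space of homomorphisms from $Z$ to the tensor product of $V(\rho)$ with the dual Verma module of highest weight $-\rho$. The principal block component of that tensor product is $P_0$. Hence $\langle Z,V(\rho)\rangle=\mathbb V(Z^\vee)$. This functor is exact and kills all simple modules of the block except $\Delta_{w_0}$. So (4) follows from (b), and (1) and (3) follow from (c).

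For (2), take $s=s_i$ and $t=s_{i+1}$; the other case is symmetric. On $H\otimes_{H^s}\mathbb C$ we have $y_{i+1}=-y_i$ and $y_i^2=0$, and the other variables vanish. Thus the cyclic module $H\otimes_{H^t}H\otimes_{H^s}\mathbb C$ has the relations
\[
a^2=0,\qquad y_{i+1}+b=-a,\qquad y_{i+1}b=0.
\]
It has dimension four, as does $D$.
\end{proof}

The ring $D$ is graded, with basis $1,a,b,ab$ and socle spanned by $ab$. Its ideals
\begin{equation}\label{lines}
\operatorname{Ann}(a)=(a),\qquad\operatorname{Ann}(b)=(a+b),\qquad (b)
\end{equation}
have dimension two and are distinct. This is the fact on which the construction rests.

We now reduce modulo $p$. Only finitely many modules $\Delta_w$, $\theta_s\Delta_w$, $\theta_t\theta_s\Delta_w$ and $V\otimes\Delta_w$ are involved, and each is graded free of finite rank over $U(\mathfrak n)$. We need finitely many maps between them: the embeddings in (a) and their images under the functors, the maps in (b), the projections onto summands, and the lifted $y_j$. All of these are defined over a finitely generated subring of $\mathbb C$. After enlarging that subring, so are the identities and exact sequences among them, and Lemma \ref{soergel}. The subring maps to $K$ for all large $p$. We keep the same notation for the resulting graded $U(\mathfrak n)$-modules over $K$.

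\section{Configurations of subspaces}\label{conf}
A \emph{state} is a word $x\in\{0,1\}^{18}$ containing nine ones. Put $h_x(j)=x_1+\dots+x_j$, and write $x\le x'$ if $h_x(j)\le h_{x'}(j)$ for all $j$. This order is generated by replacing an adjacent pair $01$ with $10$. The largest state is $1^90^9$.

The state of $w\in W$ has $x_i=1$ exactly when $w(i)>9$. It determines the coset $W_Lw$, where $W_L$ is the Weyl group of $L$. Right multiplication by $s_i$ exchanges $x_i$ and $x_{i+1}$.

A \emph{configuration} $\bE$ is a finite-dimensional vector space $E$ with subspaces $E_x$, indexed by states, such that $E_x\subset E_{x'}$ whenever $x\le x'$. Morphisms are linear maps respecting the subspaces.

A \emph{pair} $N\subset N_0$ consists of a bounded $G$-module $N_0$ and a $P$-submodule $N$. It is \emph{small} if $N_0$ is. Its configuration is
\[
E=(N_0)_{w_0\rho},\qquad E_x=\tau_w(N_{w\rho})\quad\text{for $w$ of state $x$}.
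\]
By \S\ref{prelim}(1), $\tau_w$ is injective on $N_{w\rho}$ and its image depends only on $x$. The embeddings $\Delta_{ws_i}\to\Delta_w$ give the required inclusions.

We define two kinds of additive operations on configurations. First, let $\pi_i^+$ be the map on states that sorts the entries $x_i,x_{i+1}$ so that $01$ becomes $10$. Let $\pi_i^-$ sort them the other way. For a composite $\pi$ of these maps, $\bE\circ\pi$ has ambient space $E$ and subspaces $E_{\pi(x)}$.

Second, let $s=s_i$ and $t=s_{i+1}$, and let $A$ be the span of $a$ and $b$. The configuration $\Gamma_{s,t}\bE$ has ambient space $A\otimes E$ and subspaces
\begin{equation}\label{gate}
(\Gamma_{s,t}\bE)_x=\ell\otimes E_{x^+}+A\otimes E_{x^-}.
\end{equation}
Here $x^+$ and $x^-$ agree with $x$ outside the \emph{window} $x_ix_{i+1}x_{i+2}$. Their windows, and the vector $\ell$, are given by this table.
\[
\begin{array}{c|c|c|c}
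\text{window of }x&x^+&x^-&\ell\\ \hline
010\text{ or }100&100&010&a\\
011\text{ or }101&101&011&a\\
110&110&101&a+b\\
001&010&001&b\\
000\text{ or }111&x&x&\text{arbitrary}
\end{array}
\]
For $s=s_{i+1}$ and $t=s_i$ we use the same table with every word reversed and with $0$ and $1$ exchanged.

\begin{proposition}\label{ops}
Let $M\subset M_0$ be a small pair with configuration $\bE$. Each of $\bE\circ\pi_i^\pm$ and $\Gamma_{s,t}\bE$ is a direct summand of the configuration of a pair $V^*\otimes M\subset V^*\otimes M_0$. The $G$-module $V$ can be taken from a fixed finite list.
\end{proposition}

\begin{proof}
Let $\theta$ be $\theta_{s_i}$ or $\theta_t\theta_s$, and choose $V$ so that $\theta$ is a summand of $V\otimes-$. We take $C$ large enough that $V^*\otimes M_0$ is bounded. By \eqref{pair}, the configuration of the new pair has a summand with ambient space $\langle\theta\Delta_{w_0},M_0\rangle$, whose subspaces are the images of the $\langle\theta\Delta_w,M\rangle$.

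These spaces involve only the weights in $W\rho$. By \S\ref{prelim}(2) and exactness we may therefore assume that $M_0=V(\rho)\otimes E$. We identify $\langle\theta\Delta_w,V(\rho)\rangle$ with $\langle\theta\Delta_{w_0},V(\rho)\rangle$ by the map induced by $\Delta_{w_0}\to\Delta_w$. This map is bijective by \S\ref{prelim}(1), and it commutes with the $y_j$.

Fix $w$, of state $x$. The states of the Verma factors of $\theta\Delta_w$ form a chain. Choose a basis of $E$ adapted to the corresponding chain of subspaces. For a basis vector $v$ put
\[
M(v)=\{u\in V(\rho)\mid u\otimes v\in M\}.
\]
Then $\bigoplus_vM(v)\otimes v$ is a submodule of $M$. It has the same weight spaces as $M$ at the weights belonging to these Verma factors. Hence
\[
\langle\theta\Delta_w,M\rangle=\bigoplus_vJ_v\otimes v,\qquad J_v=\langle\theta\Delta_w,M(v)\rangle.
\]
Each $J_v$ is stable under the $y_j$. Its dimension is the number of Verma factors whose state $z$ satisfies $v\in E_z$.

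If $\theta=\theta_{s_i}$, the two states are $\pi_i^+x\ge\pi_i^-x$, and $J_v$ is an ideal of $K[y_i]/(y_i^2)$. The configuration is therefore $(\bE\circ\pi_i^+)\oplus(\bE\circ\pi_i^-)$.

Now let $\theta=\theta_t\theta_s$ with $s=s_i$ and $t=s_{i+1}$; the other order is symmetric. The Verma factors are indexed by $w,ws,wt,wst$. When their states are listed in decreasing order, the middle two are $x^+$ and $x^-$. Each $J_v$ is an ideal of $D$, and every ideal of $D$ is graded. So the configuration splits by degree, and we take its part of degree one.

The degree one part of $J_v$ is zero if $v\notin E_{x^+}$, and it is $A$ if $v\in E_{x^-}$. In the remaining case $J_v$ has dimension two. To obtain \eqref{gate} we must show that then $J_v=(\ell)$. We use Lemma \ref{soergel} and \eqref{lines}.

Suppose that $x_i\ne x_{i+1}$, and let $w'$ be the longer of $w$ and $ws$. The two factors that contribute to $J_v$ are those of the quotient $\theta_t\Delta_{w'}$ of $\theta\Delta_w$. Thus $a$ kills $J_v$, and $J_v=(a)$.

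Suppose that the window is $110$. Then $\langle\theta_s\Delta_w,M(v)\rangle$ has dimension two, and $\varepsilon$ embeds it in $J_v$. Thus $b$ kills $J_v$, and $J_v=(a+b)$.

Suppose that the window is $001$. Then $\langle\theta_s\Delta_w,M(v)\rangle=0$, so $J_v$ lies in the kernel of the surjection induced by $\eta$. That kernel has dimension two and contains $(b)$. Thus $J_v=(b)$.
\end{proof}

\section{The effect of Frobenius}\label{frob}
Let $\St$ and $\St_L$ be the simple modules of highest weight $(p-1)\rho$ for $G$ and $L$. A subscript $1$ on a group denotes its first Frobenius kernel. For a vector bundle $\cE$ on $\GG$ put
\[
\Phi(\cE)=F_*(\cL(\St_L)\otimes\cE).
\]
The next proposition makes a pair small again without changing its configuration.

\begin{proposition}\label{psi}
For every pair $N\subset N_0$ there is a small pair $\Psi N\subset\Psi N_0$ with the same configuration, such that $\cL(\Psi N)$ is a direct summand of a sum of copies of $\Phi(\cL(N))$.
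\end{proposition}

\begin{proof}
Let $Y$ be the generalized eigenspace, for the eigenvalue zero, of the Casimir operator $\sum e_{ij}e_{ji}$ on $\St\otimes\St^*$. It is a $G$-module, and it is projective over $G_1$. For a $P$-module $N$ let $\Psi N$ be obtained by removing the Frobenius twist from
\[
\Hom_{G_1}\bigl(Y,\ind_P^{G_1P}(\St_L\otimes N)\bigr).
\]
This is an exact functor on $P$-modules.

We have $\St=\ind_B^{G_1B}K_{(p-1)\rho}$ and $\St_L=\ind_B^{P_1B}K_{(p-1)\rho}$, and hence $\ind_P^{G_1P}\St_L=\St$; see \cite[II.3 and II.9]{Jan}. Consequently $\Psi$ takes $G$-modules to $G$-modules. As a $B$-module, the Frobenius twist of $\Psi N$ is
\[
\Hom_{B_1}(Y,K_{(p-1)\rho}\otimes N).
\]
This formula extends $\Psi$ to all $B$-modules.

Identify $F$ with the projection $G/P\to G/G_1P$. Then $\Phi(\cL(N))$ is the bundle attached to $\ind_P^{G_1P}(\St_L\otimes N)$. The normal subgroup $G_1$ acts $\cO$-linearly on it, and
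\[
\cL(\Psi N)=\mathcal Hom_{G_1}\bigl(Y,\Phi(\cL(N))\bigr).
\]
Since $Y$ is a summand of a free $\Dist(G_1)$-module, the assertion about bundles follows.

Next we compute weights. As a $G_1T$-module, $\St\otimes\St^*$ is filtered by the baby Verma modules with highest weights $(p-1)\rho-\gamma$, where $\gamma$ runs through the weights of $\St$. Over $B_1T$ each of these is the projective cover of its highest weight. The Casimir operator acts on it by $|\gamma|^2-|\rho|^2$ modulo $p$. We obtain isomorphisms, natural in $N$,
\[
(\Psi N)_\mu\cong\bigoplus_\gamma N_{p\mu-\gamma}.
\]
The sum is over the weights $\gamma$ of $\St$, counted with multiplicity, that satisfy $|\gamma|^2\equiv|\rho|^2\pmod p$.

Let $N$ be bounded. If a term of the sum is nonzero, then $\mu$ has the same degree as $\rho$ and $p|\mu|\le(p-1)|\rho|+C$. Since $|\mu|^2$ is an integer and $p$ is large, $|\mu|\le|\rho|$. Thus $\Psi N$ is small.

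Now take $\mu=w\rho$, and suppose that $\nu=p\mu-\gamma$ is a weight of $N$. Then $|\nu|^2\equiv|\rho|^2\pmod p$, so $|\nu|=|\rho|$. Equality therefore holds in
\[
p|\rho|\le|\gamma|+|\nu|\le p|\rho|.
\]
This forces $\gamma=(p-1)w\rho$ and $\nu=w\rho$. Hence $(\Psi N)_{w\rho}\cong N_{w\rho}$, naturally in the bounded $B$-module $N$.

Finally let $s_iw>w$ and $k=\langle w\rho,\alpha_i^\vee\rangle$. The action of $f_i^k$ on $\Psi N$ gives a natural transformation $N_{w\rho}\to N_{s_iw\rho}$. By \eqref{rep} it is given by an element of $(\Pi_w)_{s_iw\rho}$. So it equals $cf_i^k$ for a scalar $c$ independent of $N$. Taking $N=V(\rho)$ and applying \S\ref{prelim}(1) to the $G$-module $\Psi N$, we see that $c\ne0$. Thus $\Psi$ preserves each $\tau_w$ up to a nonzero scalar, and so it preserves the configuration.
\end{proof}

\section{Systems of four subspaces}\label{four}
For an upward closed set $S$ of states, let $\mathbf 1_S$ be the configuration with ambient space $K$ whose subspace at $x$ is $K$ for $x\in S$ and zero otherwise. Call a configuration \emph{reachable} if it is obtained from $\mathbf 1_{\{1^90^9\}}$ by finitely many of the operations of \S\ref{conf}.

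\begin{lemma}\label{start}
For every state $z$, the configuration $\mathbf 1_{\{x\,\mid\,x\not\le z\}}$ is reachable, provided $z\ne1^90^9$.
\end{lemma}

\begin{proof}
The map $\pi_i^+$ changes only $h_x(i)$, replacing it with $\min\{h_x(i-1)+1,\ h_x(i+1)\}$. Suppose $u_iu_{i+1}=01$. Then each of the conditions $\pi_i^+x\ge\pi_i^+u$ and $x\ge u$ is equivalent to $h_x(j)\ge h_u(j)$ for all $j\ne i$. By descending induction on $u$, every $\mathbf 1_{\{x\ge u\}}$ is reachable. The smallest state has a unique cover, so this proves the lemma when $z$ is the smallest state.

Dually, if $z_iz_{i+1}=10$, then $\pi_i^-x\le\pi_i^-z$ is equivalent to $x\le z$. Ascending induction on $z$ completes the proof.
\end{proof}

We call positions $4,\dots,14$ of a state its \emph{core}. For $\xi\in\{0,1\}^3$ and $0\le\sigma,\tau\le4$, write $[\sigma;\xi;\tau]$ for the core
\[
1^\sigma0^{4-\sigma}\ \xi\ 1^\tau0^{4-\tau}.
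\]
Thus $\xi$ occupies positions $8,9,10$. We single out four states:
\[
\begin{aligned}
z_1&=100\,[4;000;3]\,1000,&\qquad z_3&=110\,[1;111;0]\,1110,\\
z_2&=000\,[4;001;4]\,0000,&\qquad z_4&=111\,[0;011;0]\,1111.
\end{aligned}
\]
\emph{Sector $j$} consists of the states that agree with $z_j$ outside the core and have a core of the form $[\sigma;\xi;\tau]$. Define two sets of states as follows.
\[
\begin{array}{c|c|c}
\text{sector}&\mathcal S_1&\mathcal S_0\\ \hline
1&\tau\le2&[3;010;3],\ [3;001;3]\\
2&\tau\le3&[3;011;4]\\
3&\sigma\ge2&[1;101;1],\ [1;011;1]\\
4&\sigma\ge1&[0;001;1]
\end{array}
\]
A configuration is \emph{adapted} if $E_x=E$ for $x\in\mathcal S_1$ and $E_x=0$ for $x\in\mathcal S_0$. Its \emph{system} is $(E;E_1,E_2,E_3,E_4)$, where $E_j=E_{z_j}$.

\begin{lemma}\label{initial}
There is a reachable adapted configuration with system $(K;0,0,0,0)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{start} to $z=11100\,1111000\,110000$. One has $x\le z$ exactly when $h_x(5)\le3$ and $h_x(12)\le7$.

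On $z_j$, and on the elements of $\mathcal S_0$ in sector $j$, the pair $(h_x(5),h_x(12))$ equals $(3,7)$, $(2,7)$, $(3,6)$, $(3,5)$ for $j=1,2,3,4$ respectively. On $\mathcal S_1$ we have $h_x(12)\ge8$ in sectors $1$ and $2$, and $h_x(5)\ge4$ in sectors $3$ and $4$.
\end{proof}

\begin{lemma}\label{step}
There are composites $\mathsf A$ and $\mathsf B$ of the operations of \S\ref{conf} that preserve adapted configurations and have the following effect on their systems. The operation $\mathsf A$ produces
\begin{equation}\label{move}
\bigl(E\oplus E;\ E_1\oplus E,\ E\oplus E_2,\ \operatorname{diag}E_3,\ \operatorname{diag}E_4\bigr).
\end{equation}
The operation $\mathsf B$ does the same with the indices $(1,2)$ and $(3,4)$ exchanged.
\end{lemma}

\begin{proof}
Let $\kappa$ be the map on states that performs these steps in order:
\begin{enumerate}
\item sort positions $11,\dots,14$, moving the ones to the right;
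\item apply $\pi_{10}^+$;
\item sort positions $11,\dots,14$, moving the ones to the left;
\item apply $\pi_9^-$.
\end{enumerate}
Steps (1)--(3) move a one from the last block into position $10$ exactly when that block is full and position $10$ is empty.

Put $\mathsf A\bE=\Gamma_{s_9,s_{10}}(\bE\circ\kappa)$. Its subspace at $x$ is
\[
\ell\otimes E_{\kappa x^+}+A\otimes E_{\kappa x^-},
\]
where the window consists of positions $9,10,11$. The states $\kappa x^\pm$ lie in the same sector as $x$. They have the same $\sigma$, and $\tau$ can increase only from $0$ to $1$. Hence $x\in\mathcal S_1$ implies $\kappa x^\pm\in\mathcal S_1$.

For $x=[3;010;3]$ both $\kappa x^\pm$ equal $[3;001;3]$. For the other five elements of $\mathcal S_0$ both equal $x$. So $\mathsf A$ preserves adapted configurations. On the four chosen states we find:
\[
\begin{array}{c|c|c|c|c}
x&\text{window}&\ell&\ka x^+&\kappa x^-\\ \hline
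z_1&001&b&[4;001;2]\in\mathcal S_1&z_1\\
z_2&011&a&[4;011;3]\in\mathcal S_1&z_2\\
z_3&110&a+b&z_3&[1;101;1]\in\mathcal S_0\\
z_4&110&a+b&z_4&[0;001;1]\in\mathcal S_0
\end{array}
\]
Identifying $(u,v)\in E\oplus E$ with $a\otimes u+b\otimes v$ gives \eqref{move}.

For $\mathsf B$, reverse the core and exchange $0$ and $1$ in it. This involution sends
\[
[\sigma;\xi_1\xi_2\xi_3;\tau]\ \longmapsto\ [4-\tau;\bar\xi_3\bar\xi_2\bar\xi_1;4-\sigma],\qquad\bar\xi_i=1-\xi_i.
\]
It conjugates $\pi_i^\pm$ to $\pi_{17-i}^\pm$, and it turns the table for $\Gamma_{s_9,s_{10}}$ into the table for $\Gamma_{s_8,s_7}$. It exchanges the cores of $z_1$ and $z_3$, and those of $z_2$ and $z_4$. It exchanges the corresponding rows in the definitions of $\mathcal S_0$ and $\mathcal S_1$. So we may take $\mathsf B\bE=\Gamma_{s_8,s_7}(\bE\circ\bar\kappa)$, where $\bar\kappa$ is the conjugate of $\kappa$.
\end{proof}

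Let $\mathcal N_d$ be the system with basis $v_1,\dots,v_d$ and subspaces
\[
\begin{aligned}
E_1&=\operatorname{span}\{v_i\mid i\text{ odd}\},&E_2&=\operatorname{span}\{v_i+v_{i-1}\mid i\text{ odd},\ i\ge3\},\\
E_3&=\operatorname{span}\{v_i\mid i\text{ even}\},&E_4&=\operatorname{span}\{v_i+v_{i-1}\mid i\text{ even}\}.
\end{aligned}
\]
Here $E=E_1\oplus E_3$. For odd $d$, the subspaces $E_2$ and $E_4$ are the graphs of two maps $E_3\to E_1$. These are the multiplications by the two variables on binary forms of degree $(d-3)/2$. This Kronecker module has only scalar endomorphisms, so $\mathcal N_d$ is indecomposable for odd $d$.

\begin{proposition}\label{growth}
For every $d\ge1$, the system $\mathcal N_d$ is a direct summand of the system of a reachable adapted configuration.
\end{proposition}

\begin{proof}
Applying $\mathsf A$ to the configuration of Lemma \ref{initial} gives the summand $\mathcal N_1=(K;K,0,0,0)$. Formula \eqref{move} is additive. It therefore suffices to show that $\mathcal N_{d+1}$ is a summand of $\mathsf A\mathcal N_d$ for even $d$, and of $\mathsf B\mathcal N_d$ for odd $d$.

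Let $d$ be even, so that $E=E_1\oplus E_2\oplus Kv_d$. Define $\psi\colon E\to E\oplus E$ by
\[
\psi(u_1+u_2+cv_d)=(u_1,-u_2)\qquad(u_1\in E_1,\ u_2\in E_2,\ c\in K).
\]
The map $(u,v)\mapsto\psi(u-v)$ is idempotent. It kills the last two subspaces in \eqref{move}, and its image lies in the intersection of the first two. Hence it is an endomorphism of $\mathsf A\mathcal N_d$, and its kernel is a direct summand.

The kernel has basis $v_i'=(v_i,v_i)$ for $i\le d$, together with $v'_{d+1}=(0,-v_d)$. Its first subspace is spanned by $\operatorname{diag}E_1$ and $v'_{d+1}$. Its second is spanned by $\operatorname{diag}E_2$ and $(v_d,0)=v_d'+v_{d+1}'$. The other two are $\operatorname{diag}E_3$ and $\operatorname{diag}E_4$. This is $\mathcal N_{d+1}$.

For odd $d$ we have $E=E_3\oplus E_4\oplus Kv_d$, and the same argument applies to $\mathsf B$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}
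Put $\chi=(0^9,9^9)$, which is a character of $P$.

\begin{lemma}\label{realize}
Every reachable configuration is a direct summand of the configuration of a small pair $M\subset M_0$ such that, for some $e\ge1$, the bundle $\cL(M)$ is a summand of a sum of copies of $\Phi^e(\cL(\chi))$.
\end{lemma}

\begin{proof}
Let $\lambda=(8,8,7,7,\dots,0,0)$. The character $K_\chi$ is the lowest weight line of $V(9^9,0^9)$. For $C$ large enough we therefore have a pair
\[
V(\lambda)\otimes K_\chi\ \subset\ V(\lambda)\otimes V(9^9,0^9).
\]
If $w$ has state $1^90^9$, then $w\rho-\chi$ is a permutation of $\lambda$. For any other $w$ it has larger norm than $\lambda$, because its inner product with $\chi$ has decreased while $|w\rho|$ is unchanged. So only the largest state carries a nonzero subspace, and $\mathbf 1_{\{1^90^9\}}$ is a summand of the configuration.

Apply Proposition \ref{psi} to this pair. Then, for each operation in turn, apply Proposition \ref{ops} followed by Proposition \ref{psi}. Tensoring with a $G$-module only replaces the associated bundle by a sum of copies of it, so the claim about bundles follows by induction.
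\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mathrm{pr}\colon G/B\to\GG$ be the projection, and choose $w_j$ with state $z_j$. By \eqref{rep}, the map $\tau_{w_j}$ is induced by a map $\Pi_{w_0}\to\Pi_{w_j}$. For a bundle $\cE$ on $\GG$ let $\mathsf T(\cE)$ be the diagram of four linear maps
\[
\Hom(\cL(\Pi_{w_j}),\mathrm{pr}^*\cE)\longrightarrow\Hom(\cL(\Pi_{w_0}),\mathrm{pr}^*\cE),\qquad j=1,\dots,4.
\]
This is an additive functor to representations of a quiver.

Let $M\subset M_0$ be a small pair. The spaces in $\mathsf T(\cL(M))$ are the $G$-modules $\ind_B^G(\Pi_w^*\otimes M)$. Their weights have norm at most $2C$, so they are semisimple. Their invariants therefore form a direct summand of the diagram. By \eqref{rep}, this summand consists of the four maps $M_{w_j\rho}\to M_{w_0\rho}$.

Let $d$ be odd. Choose a reachable adapted configuration as in Proposition \ref{growth}, and realize it by Lemma \ref{realize}. In an adapted configuration the subspace at the largest state is the whole space. It follows that $\mathcal N_d$ is a summand of $\mathsf T(\cL(M))$. By the Krull--Schmidt theorem it is a summand of $\mathsf T(\cE)$ for some indecomposable summand $\cE$ of $\cL(M)$. Moreover $\cE$ is a summand of $\Phi^e(\cL(\chi))$.

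We bound the rank of $\cE$ from below. Filter the sections of $\cL(\Pi_{w_0}^*\otimes M)$ by their order of vanishing at the base point. A weight in the $k$th graded piece is a weight of $\Pi_{w_0}^*\otimes M$ plus a sum of $k$ roots, all of the same sign. For $k\ge k_0$, where $k_0$ depends only on $C$, such a weight has norm greater than $2C$. Sections are therefore determined by their $k_0$-jets at the base point, and the same is true for any direct summand of the bundle. Hence
\[
d\le\dim\Hom(\cL(\Pi_{w_0}),\mathrm{pr}^*\cE)\le c\cdot\rk\cE
\]
with $c$ independent of $d$ and $M$. So the bundles $\Phi^e(\cL(\chi))$ have indecomposable summands of unbounded rank.

It remains to identify these bundles. By the projection formula and Steinberg's tensor product theorem, $\Phi^e(\cL(\chi))$ is the direct image under $F^e$ of the irreducible homogeneous bundle with highest weight $(q-1)\rho+\chi$. Steinberg modules are Schur modules, so this homogeneous bundle is
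\[
L^{(q-1)\delta}\cQ\otimes(\det\cQ)^{9(q-1)}\otimes L^{(q-1)\delta}(\cR^\vee)\otimes(\det\cR)^{8(q-1)+9}.
\]
Since $\det\cR=\cO(-1)$, we obtain
\begin{equation}\label{final}
\Phi^e(\cL(\chi))=F^e_*\bigl(L^{(q-1)\delta}\cQ\otimes L^{(q-1)\delta}(\cR^\vee)\otimes\cO(q-10)\bigr).
\end{equation}
This is the bundle in the theorem twisted by $\cO(1)$.
\end{proof}

For a vector space or bundle $\mathcal V$, let $\Sym_q\mathcal V$ be the quotient of $\Sym\mathcal V$ by the ideal generated by the $q$th powers of the linear forms.

\begin{lemma}\label{trunc}
Let $\dim V=9$, $n\ge9$ and $0\le j<q$. Then $L^{(q-1)\delta}V\otimes(\det V)^j$ is a $\GL(V)$-direct summand of $\Sym_q(V\otimes K^n)$.
\end{lemma}

\begin{proof}
Call this simple module $S$, and let $\mu$ be its highest weight. Let $m_i$ be the upper left $i\times i$ minor of the generic $9\times n$ matrix. Then $(m_1\cdots m_8)^{q-1}m_9^j$ is a highest weight vector of weight $\mu$.

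The antidiagonals of these minors involve disjoint sets of variables. For an antidiagonal term order, the leading monomial of the product therefore has all exponents less than $q$. So the product is nonzero in $\Sym_q(V\otimes K^n)$. Since the Weyl module of highest weight $\mu$ equals $S$, the product generates a copy of $S$.

The module $S$ is simple and injective over the $e$th Frobenius kernel. A simple module $S'$ with $\Ext^1(S',S)\ne0$ thus has highest weight $\mu+q\nu$, where $\nu$ is dominant of degree zero \cite[II.10]{Jan}. If $S'$ is polynomial, then $j+q\nu_9\ge0$, which forces $\nu=0$. But $S$ has no self-extensions. Hence the copy of $S$ splits off.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
First let $r=s=9$ and put $R=R(m,9,9,n)$. Let $\mathcal Y$ be the total space of
\[
\mathcal Hom(K^m,\cR)\oplus\mathcal Hom(\cQ,K^n)
\]
over $\GG$. The natural proper map $\mathcal Y\to\Spec R$ is an isomorphism over the open set where $\rk f=9$ or $\rk g=9$. The complement of the preimage of this set has codimension at least two in $\mathcal Y$. Every endomorphism of $F^e_*R$ therefore extends uniquely to the vector bundle $F^e_*\cO_{\mathcal Y}$.

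Let $\widehat R$ be the completion of $R$ at the origin, which is a domain because $R$ is normal. We claim that there is no number $\beta$ such that every $F^e_*\widehat R$ is a direct sum of modules of rank at most $\beta$.

Suppose there were. Endomorphisms commute with completion, so the corresponding idempotents act on the pullback of $F^e_*\cO_{\mathcal Y}$ to $\mathcal Y\times_R\Spec\widehat R$. This scheme is connected and birational to $\Spec\widehat R$. The images of the idempotents are thus vector bundles of rank at most $\beta$. Restricting to the zero section shows that
\[
(F^e_*\cO_{\mathcal Y})|_\GG=F^e_*\bigl(\Sym_q(\cR^\vee\otimes K^m)\otimes\Sym_q(\cQ\otimes K^n)\bigr)
\]
is a direct sum of bundles of rank at most $\beta$.

Apply Lemma \ref{trunc} to the first factor with $j=0$ and to the second with $j=q-10$. It shows that \eqref{final} is a direct summand of this bundle. By the Krull--Schmidt theorem this contradicts Theorem \ref{A}, and the claim is proved.

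For general $r,s\ge9$, choose a complex with $\rk f=r-9$ and $\rk g=s-9$. Row and column operations identify the completed local ring at this point with a power series ring over $\widehat R$, where now
\[
R=R(m-r+9,\,9,\,9,\,n-s+9).
\]
If $R(m,r,s,n)$ had FFRT, all Frobenius direct images of this power series ring would be direct sums of modules of bounded rank.

Set the additional variables equal to zero. The direct images become sums of copies of $F^e_*\widehat R$. The ranks of the summands do not change, because the direct images are free at the generic point of $\Spec\widehat R$, where the power series ring is regular. By the Krull--Schmidt theorem over $\widehat R$, this contradicts the claim.
\end{proof}

\end{document}
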